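\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\CK}{\mathrm{CK}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ov}{\overline}
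\newcommand{\fp}{+_{\mu}}
\newcommand{\fm}{-_{\mu}}

\title[Karpenko's conjecture for the spin groups]
{Elliptic cohomology of maximal orthogonal Grassmannians and
Karpenko's conjecture for the spin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine the spin groups which satisfy Karpenko's conjecture
on the Chow ring of a generic flag variety. Over a field of characteristic zero,
the conjecture holds for $\Spin_{N}$ if and only if $N \leq 12$.
For $N \geq 15$, we apply a {\it cancellation property}, like that of the generating series
of Nakagawa and Naruse, to the formal group law of an elliptic curve. This yields
an explicit ideal which annihilates the irrational classes of a maximal
orthogonal Grassmannian at height two.
For $N = 13, 14$, where the conjecture had been expected to hold, we exhibit a
non-zero Chow class of codimension $5$ which vanishes in graded $K$-theory.
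We also show that Yagita's conjecture on the algebraic cobordism of generic flag
varieties fails for $\Spin_{7} \times \Spin_{7}$.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $X$ be a smooth variety, $\CH(X)$ its Chow ring, and $\gr K(X)$ the graded
ring associated with the topological filtration of its Grothendieck ring.
Sending a subvariety to its structure sheaf defines a surjective ring
homomorphism
\[
   \varphi_{X} : \CH(X) \longrightarrow \gr K(X).
\]
Let $G$ be a split semisimple group over a field $k$ and $B$ a Borel subgroup.
Let $E$ be a {\it generic} $G$-torsor, namely the generic fiber of
$GL_{m} \to GL_{m}/G$ for an embedding $G \subset GL_{m}$.
Karpenko \cite[Conjecture 1.1]{Kar18a} conjectured that $\varphi_{E/B}$ is an
isomorphism. Since $\gr K(E/B)$ is computable from the root datum, the
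conjecture describes the whole Chow ring of $E/B$, torsion included, whenever it
holds. It is true for the simple groups of types $A$ and $C$, for the special
orthogonal groups, and for the simply connected groups of types $G_{2}$, $F_{4}$,
$E_{6}$ (see \cite{Kar17}, \cite{Kar18a}). It is also true for $\Spin_{N}$ with
$N \leq 12$ (Karpenko \cite[Theorem 3.1]{Kar18b}).

The first counter-examples were found by Yagita \cite{YagSpin} among the larger
spin groups. Write $N = 2n+1$ or $2n+2$. Yagita treated $n = 8, 9$, and his
examples were simplified and extended to $n = 10$ by Karpenko \cite{Kar20} and
Baek-Karpenko \cite{BK}. Baek-Devyatov \cite{BD} treated the case where
$n \geq 8$ is a power of $2$. Recently, Petrov-Wohlschlager-Zolotarev \cite{PWZ}
observed that the conjecture forbids $v_{2}$-torsion among the irrational classes
in truncated Brown-Peterson cohomology. With the aid of a computer, they
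disproved it in characteristic zero for $n = 7, 8, 9, 10, 13, 14, 15, 16$.
To our knowledge, the cases $n = 6, 11, 12$ and all $n > 16$ other than the powers
of $2$ have remained open. For $n = 6$, the authors of \cite{PWZ} expected the
conjecture to be true.

Our approach has a parallel in the work of Nakagawa-Naruse \cite{NN} on the generalized
(co)homology of $\Omega Sp$ and $\Omega_{0}SO \simeq SO/U$, which builds on
Kono-Kozima \cite{KK} and Clarke \cite{Cla}. For an arbitrary formal group law
with formal inverse $\ov{T}$, they consider the series
\[
   \widehat{q}(T) = \prod_{i} \frac{1 - \ov{T} y_{i}}{1 - T y_{i}},
   \qquad \widehat{q}(T)\, \widehat{q}(\ov{T}) = 1 .
\]
The numerator and the denominator cancel where $T = \ov{T}$. Hence
$\widehat{q}(T) - 1$ is divisible by the $2$-series $[2](T)$, and the quotient
supplies their $P$-functions \cite[\S 3.2]{NN}. We apply a similar mechanism to the
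formal group of an elliptic curve, in which case the non-trivial zeros of the
$2$-series are three points. A spin structure allows us to replace the product
over the Chern roots by a rational function $\Phi$ on the curve, and an analogue of the relation
above says that $\Phi(z)\Phi(\ov{z})$ is constant. Thus $\Phi$ takes the
{\it same} value at the three points, and this single value accounts for all
irrational classes. The outcome is an explicit ideal $\fa_{n} \subset \Z[a]$
which annihilates them (Theorem \ref{thm:Ann}). For $n \geq 8$, this ideal
contains a power of $2$ smaller than the torsion index of the group, and this
contradicts the conjecture by the criterion of \cite{PWZ}. The case $n = 7$
follows from the same ideal. No computer calculation is involved.

For $n = 6$, we use a different obstruction. We write down a class of
codimension $5$ in the kernel of $\varphi$, and we detect it on the difference of
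two Pfister forms in independent variables. Together with Karpenko's theorem for
$N \leq 12$, this gives our first main result (Theorem \ref{thm:Main}):
\begin{quote}
{\it Over a field of characteristic zero, Karpenko's conjecture holds for
$\Spin_{N}$ if and only if $N \leq 12$.}
\end{quote}
Yagita \cite[Conjecture 8.6]{YagSpin} proposed a weaker conjecture. In the form
recorded for semisimple groups in \cite[\S 3]{PWZ}, where it is listed as open, it
asserts that the algebraic cobordism of a generic flag variety injects into that
of the split one. Our second main result is that this fails for
$\Spin_{7} \times \Spin_{7}$ (Theorem \ref{thm:Product}).

In Section \ref{sec:Prelim}, we collect the facts on orthogonal Grassmannians and
their elliptic cohomology which we need. In Section \ref{sec:Ann}, we prove the
Factorization Formula and the Annihilator Theorem. Section \ref{sec:Large} treats
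$n \geq 7$, and Section \ref{sec:Six} treats $n = 6$ and the product group.
The Appendix contains the elementary estimates for the ideals $\fa_{n}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Oriented cohomology of maximal orthogonal Grassmannians}
\label{sec:Prelim}

All fields have characteristic zero. For a variety $X$ over a field $F$, we write
$\ov{X}$ for its extension to an algebraic closure, $\res$ for the restriction
from $X$ to $\ov{X}$, and $\pt$ for the class of a point of $\ov{X}$. A class on
$\ov{X}$ is {\it rational} if it lies in the image of $\res$. The topological
filtration by codimension is denoted by $K^{(i)}(X)$.

\subsection{Spinor Grassmannians}

\begin{defn}[Spinor Grassmannian]
Let $q$ be a non-degenerate quadratic form of dimension $2n+1$ whose even Clifford
algebra is split. We call the variety $X = \OG(q)$ of totally isotropic
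$n$-planes a spinor Grassmannian of rank $n$.
\end{defn}

Its dimension is $n(n+1)/2$. These varieties are the quotients $E/P$, where $E$
is a torsor under $G = \Spin_{2n+1}$ and $P$ is the stabilizer of an isotropic
$n$-plane. They are also the quotients $E/P$ for $G = \Spin_{2n+2}$ and $P$ the
stabilizer of an isotropic $(n+1)$-plane. The identification is given by
intersecting with a non-degenerate hyperplane. Under it, the tautological bundle
of rank $n+1$ is an extension of a trivial line bundle by the tautological bundle
$\T$ of rank $n$. In both cases $E/B$ is the full flag bundle of a vector bundle
over $X$. Hence, if $\varphi_{X}$ is not injective, neither is $\varphi_{E/B}$.

The Picard group of $X$ is infinite cyclic, generated by a line bundle
$\mathcal{L}$ with $\mathcal{L}^{2} = \det \T^{\vee}$. We put
\[
   c_{i} := c_{i}(\T^{\vee}), \qquad e := c_{1}(\mathcal{L}), \qquad
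   \rho := 2e^{2} - c_{2}.
\]
The line bundle $\T^{\perp}/\T$ is self-dual, hence trivial. So the trivial bundle
$V$ underlying $q$ has a filtration with quotients $\T$, $\mathcal{O}$,
$\T^{\vee}$, and in every oriented cohomology theory we have
\begin{equation} \label{eq:Whitney}
    c(\T)\, c(\T^{\vee}) = 1 .
\end{equation}
In $\CH(X)$, this gives $2\rho = c_{1}^{2} - 2c_{2} = 0$ and
$c_{i}^{2} \in 2\, \CH(X)$. We shall use the following known facts.

\begin{enumerate}
\item[(A)] (\cite[\S 86]{EKM}) In $\CH(\ov{X})$ we have $c_{i} = 2e_{i}$ and
$e = e_{1}$. The square-free monomials in $e_{1}, \ldots, e_{n}$ form a
$\Z$-basis, and $e_{1} \cdots e_{n} = \pt$. Moreover $e_{1}^{2} = e_{2}$ and
$e_{i}^{2} \equiv e_{2i} \pmod{2}$, where $e_{j} = 0$ for $j > n$.

\item[(B)] If $E$ is generic, then $\CH(X)$ is generated by
$e, c_{2}, \ldots, c_{n}$, because it is a quotient of the $P$-equivariant Chow
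ring of a point (see e.g., \cite{Kar20}). The degrees of the $0$-cycles on $X$
form the group $2^{u(n)}\Z$, where $2^{u(n)}$ is the torsion index of $G$. By
Totaro \cite[Theorem 0.1]{Tot}, we have $u(8) = 4$ and
\begin{equation} \label{eq:Totaro}
  u(n) \geq n - \ell(n), \qquad
  \ell(n) := \big\lfloor \log_{2} \big( n(n+1)/2 + 1 \big) \big\rfloor .
\end{equation}

\item[(C)] (Panin \cite{Pan}) For every twisted flag variety $X$, the map
$K(X) \to K(\ov{X})$ is injective.

\item[(D)] Let $G$ be any split semisimple group. If a polynomial in the Chern
classes of homogeneous bundles vanishes in $\CH(E/P)$ for the generic torsor $E$,
then it vanishes in $\CH(E'/P)$ for every $G$-torsor $E'$ over an extension of
$k$. Indeed, it vanishes over a dense open subset $U \subset GL_{m}/G$, and $E'$
is the fiber over some point of $U$ (see \cite[Part 1, \S 5]{GMS}).
\end{enumerate}

Let $f \in \Z[e, c_{2}, \ldots, c_{n}]$ be homogeneous of degree $d$. Substituting
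the $K$-theoretic Chern classes, normalized by $c_{1}^{K}(L) = 1 - [L^{\vee}]$,
we obtain a representative $f^{K} \in K^{(d)}(X)$ of $\varphi_{X}(f)$. Since
$1 - \exp(-x) = x - x^{2}/2 + \cdots$, its Chern character is
\begin{equation} \label{eq:ch}
   \ch f^{K} = f - \tfrac{1}{2}\, \partial f + \text{higher terms}.
\end{equation}
Here $\partial$ is the derivation of the polynomial ring given by
\[
   \partial e = e^{2}, \qquad \partial c_{i} = 2e\, c_{i} - (i+1)\, c_{i+1}
   \qquad (c_{n+1} := 0).
\]
In particular, $\partial \rho = 2e\rho + 3c_{3}$. The tangent bundle of $X$ has
first Chern class $2ne$, so the Riemann-Roch theorem gives
\begin{equation} \label{eq:RR}
   \chi(f^{K}) = n \deg (ef) - \tfrac{1}{2} \deg (\partial f)
   \qquad \text{if } d = \dim X - 1 .
\end{equation}

\subsection{An elliptic formal group law}

Let $\SSS = \Z[a_{1}, a_{3}]$ with $\deg a_{i} = -i$, and consider the cubic curve
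$y^{2} + a_{1}xy + a_{3}y = x^{3}$. In the coordinates $z = -x/y$, $w = -1/y$, its
equation reads
\[
    w w^{*} = z^{3}, \qquad w^{*} := 1 - a_{1}z - a_{3}w .
\]
It has a unique solution $w(z) = z^{3} + \cdots \in \SSS[[z]]$. Let $\mu$ be the
associated formal group law (Silverman \cite[IV, \S 1]{Sil}). The formal inverse
is $\ov{z} = -z/w^{*}$. The formal sum is defined by chords: if
$u \fp v \fp t = 0$, then the points with parameters $u, v, t$ are the
intersection of the curve with a line $w = pz + r$, where
$p, r \in \SSS[[u, v]]$ have no constant term. For $a_{3} = 0$, we obtain the
multiplicative law $u + v - a_{1}uv$.

As for any formal group law, $u \fm v$ is $u - v$ times a unit. We have
$z - \ov{z} = z(1 + w^{*})/w^{*}$ and
$(1 + w^{*})(1 + a_{3}w) = a_{3}z^{3} - a_{1}z + 2$. Therefore
\begin{equation} \label{eq:TwoSeries}
  [2](z) \ \text{and} \ z - \ov{z} \ \text{are unit multiples of} \ z\, \psi(z),
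  \qquad \psi(z) := a_{3}z^{3} - a_{1}z + 2 .
\end{equation}

Let $\Omega$ be the algebraic cobordism of Levine-Morel \cite{LM} and $\LL$ the
Lazard ring. We put
\[
   \Ell(X) := \Omega(X) \otimes_{\LL} \SSS, \qquad
   \CK(X) := \Ell(X)/a_{3}\Ell(X).
\]
Then $\CK(X)/a_{1}\CK(X) = \CH(X)$. Setting $a_{1} = 1$ gives natural maps
$\theta : \CK^{i}(X) \to K^{(i)}(X)$ which induce $\varphi_{X}$. All these
theories vanish in degrees greater than $\dim X$, so that the graded Nakayama
lemma applies to them. For a split flag variety, they are free of finite rank
over the coefficient ring.

\subsection{A criterion}

We define the {\it module of irrational classes} by
\[
    M(X) := \Ell(\ov{X}) / \res \Ell(X).
\]
The first assertion of the next lemma is due to Karpenko. The second is the
criterion of Petrov-Wohlschlager-Zolotarev \cite[\S 3]{PWZ}, with $\Ell$ in place
of $BP\langle 2 \rangle$. We include the short proof.

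\begin{lem} \label{lem:Criterion}
Let $X$ be a twisted flag variety such that $\varphi_{X}$ is injective. Then
\begin{enumerate}
\item the map $\res : \CK(X) \to \CK(\ov{X})$ is injective$;$
\item multiplication by $a_{3}$ is injective on $M(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\xi \in \CK^{i}(X)$ satisfy $\theta(\xi) = 0$. Its image in $\CH^{i}(X)$
vanishes, so $\xi = a_{1}\xi'$ with $\xi' \in \CK^{i+1}(X)$ and
$\theta(\xi') = 0$. By descending induction on $i$, we get $\xi = 0$. Now (1)
follows from (C).

(2) Suppose that $a_{3}\alpha = \res \xi$. By (1), the image of $\xi$ in $\CK(X)$
is zero, that is, $\xi = a_{3}\xi'$. Since $\Ell(\ov{X})$ is free,
$\alpha = \res \xi'$.
\end{proof}

\subsection{Division by the $2$-series}

Let $X$ be a spinor Grassmannian of rank $n$, and let $X' \to X$ be the full flag
bundle of $\T$. Denote by $x_{1}, \ldots, x_{n} \in \Ell^{1}(X')$ the Chern roots
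of $\T$. The following is the analogue of the passage from the $Q$-functions to
the $P$-functions in \cite[\S 3.2]{NN}. In cobordism, it is contained in
\cite[\S 4]{PWZ}.

\begin{lem} \label{lem:Division}
There are polynomials $Z(z), U(z) \in \Ell(\ov{X'})[z]$, of degrees at most $n-1$
and $2$ respectively, such that
\begin{equation} \label{eq:Division}
    \prod_{i=1}^{n} (z - x_{i}) = \psi(z) Z(z) + z^{n} U(z).
\end{equation}
The $\SSS$-algebra $\Ell(\ov{X'})$ is generated by the $x_{i}$ and the
coefficients of $Z$.
\end{lem}

\begin{proof}
We work over the algebraic closure. Let $Q \subset \PP(V) = \PP^{2n}$ be the
quadric, and put $z = c_{1}(\mathcal{O}(1))$. The subvariety
$\PP(\T) \subset X' \times \PP(V)$ is the zero scheme of a regular section of
$\mathcal{O}(1) \otimes V/\T$. Its class is thus $z \prod_{i} (z \fm x_{i})$.

On the other hand, $\PP(\T)$ lies in $X' \times Q$. The $\Ell(X')$-module
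$\Ell(X' \times Q)$ is generated by the powers of $z$ and the classes of linear
subspaces of $Q$, because the same holds for Chow groups. Their push-forwards to
$X' \times \PP(V)$ are multiples of $[2](z)$ and of $z^{n+1}$ respectively.
Dividing by $z$ and using (\ref{eq:TwoSeries}), we find that
$\prod_{i}(z - x_{i})$ lies in the ideal $(\psi(z), z^{n})$. This gives
(\ref{eq:Division}), and we may take $Z$ and $U$ homogeneous.

Put $a_{1} = a_{3} = 0$. Then $\psi = 2$, so the coefficient of $z^{n-i}$ in $Z$
becomes $c_{i}/2 = e_{i}$. The last assertion follows from (A) and Nakayama's
lemma.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cancellation property and the Annihilator Theorem}
\label{sec:Ann}

In this section we specialize $a_{1} = a$ and $a_{3} = 1$. Thus the coefficient
ring is $S = \Z[a]$, and $\psi(z) = z^{3} - az + 2$ is monic.

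\subsection{The ideals $\fa_{n}$}

\begin{defn}
Let $\fa_{n} \subset S$ be the ideal generated by the three coefficients of the
remainder of $z^{n}$ modulo $\psi(z)$.
\end{defn}

Define $g_{j} \in S$ by $g_{0} = 1$, $g_{1} = 0$, $g_{2} = a$, and
$g_{j} = a g_{j-2} - 2 g_{j-3}$. By induction on $n \geq 3$, we have
\begin{equation} \label{eq:Remainder}
   z^{n} \equiv g_{n-2} z^{2} + g_{n-1} z - 2 g_{n-3} \pmod{\psi},
   \qquad \fa_{n} = (g_{n-2}, g_{n-1}, g_{n}).
\end{equation}

\begin{ex} \label{ex:g}
The values $g_{3}, \ldots, g_{9}$ are
\[
   -2, \quad a^{2}, \quad -4a, \quad a^{3} + 4, \quad -6a^{2}, \quad
   a^{4} + 12a, \quad -8(a^{3} + 1).
\]
Hence $\fa_{3} = \fa_{4} = (2, a)$, $\fa_{5} = (2, a^{2})$,
$\fa_{6} = (4, a^{2})$, and $4a \in \fa_{7}$.
\end{ex}

The following estimates are proved in the Appendix.

\begin{prop} \label{prop:Powers}
Let $n \geq 3$.
\begin{enumerate}
\item If $n \leq 11$, then $8 \in \fa_{n}$. If $n \geq 11$, then
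      $2^{n-8} \in \fa_{n}$.
\item We have $2^{\lfloor 2n/3 \rfloor - 1} \in \fa_{n}$.
\end{enumerate}
\end{prop}

\subsection{Cancellation at the points of order two}

Fix a spinor Grassmannian $X$ of rank $n$. Put
$A := \Ell(\ov{X'}) \otimes_{\SSS} S$, and let $R \subset A$ be the image of
$\Ell(X') \otimes_{\SSS} S$. Then $A$ is a free $S$-module of finite rank, and
$A/R = M(X') \otimes_{\SSS} S$. The nilradical $\fn$ of $R$ is a nilpotent ideal,
and it is an abelian group under $\fp$. It contains the $x_{i}$ and the class
$u := c_{1}(\mathcal{L}^{\vee})$. Since $\mathcal{L}^{2} = \det \T^{\vee}$, we have
\begin{equation} \label{eq:Spin}
    x_{1} \fp \cdots \fp x_{n} = u \fp u .
\end{equation}
For $v \in \fn$, put $D(v) := 1 - v/z$. Then (\ref{eq:Whitney}) takes the form
\begin{equation} \label{eq:Cancel}
    \prod_{i=1}^{n} D(x_{i})\, D(\ov{x}_{i}) = 1 .
\end{equation}
We shall evaluate such expressions at the points of order two, namely in the rings
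\[
    C_{R} := R[z]/(\psi) \; \subset \; C := (A \otimes \Q)[z]/(\psi).
\]
They are free with basis $1, z, z^{2}$ over $R$ and $A \otimes \Q$ respectively.
As $z(a - z^{2}) = 2$, the element $z$ is a unit of $C$, and so is every $D(v)$.
The quotient $D(v)/D(\ov{v})$ is one factor of the Cauchy kernel of \cite{NN},
and the divisibility used there shows that it has no denominator.

\begin{lem} \label{lem:Kernel}
For $v \in \fn$, the element $D(v)/D(\ov{v})$ of $C$ lies in $1 + \fn\, C_{R}$.
\end{lem}

\begin{proof}
By (\ref{eq:TwoSeries}), we have $\ov{v} - v = m\, \psi(\ov{v})$ with $m \in \fn$.
In $C_{R}$,
\[
  \psi(\ov{v}) = \psi(\ov{v}) - \psi(z)
   = -(z - \ov{v})(z^{2} + z\ov{v} + \ov{v}^{2} - a).
\]
Hence $z - v = (z - \ov{v}) \big( 1 - m (z^{2} + z\ov{v} + \ov{v}^{2} - a) \big)$.
\end{proof}

\subsection{Factorization Formula}

\begin{prop}[Factorization Formula] \label{prop:Factor}
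There exist an element $\lambda \in A \otimes \Q$ with $\lambda^{2} \in R$ and a
unit $V_{0}$ of $C_{R}$ such that
\[
    \prod_{i=1}^{n} D(x_{i}) = \lambda V_{0} \qquad \text{in } C .
\]
\end{prop}

\begin{proof}
We use the coordinate rings of two open subsets of the cubic curve:
\[
  W := R[x, y]/(y^{2} + axy + y - x^{3}), \qquad
  O := R[z, w, 1/w^{*}]/(ww^{*} - z^{3}),
\]
where $w^{*} = 1 - az - w$. The formulas $x = z/w$, $y = -1/w$ define a
homomorphism $W \to O[1/z]$. Let $\iota$ be the involution
$(x, y) \mapsto (x, -y - ax - 1)$ of $W$. We have two homomorphisms of
$R[z]$-algebras
\[
   \tau : O[1/z] \longrightarrow R((z)), \quad w \longmapsto w(z);
   \qquad
   \varepsilon : O[1/z] \longrightarrow C, \quad w \longmapsto -z^{3}.
\]
The second is well defined because it sends $w^{*}$ to $\psi - 1 = -1$. They have
the following properties.
\begin{itemize}
\item[(i)] $\tau(O) \subset R[[z]]$ and $\varepsilon(O) \subset C_{R}$.
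\item[(ii)] For $\Phi \in W$, we have $\tau(\iota\Phi)(z) = \tau(\Phi)(\ov{z})$,
since $\iota$ is the inversion of the curve. We also have
$\varepsilon(\iota\Phi) = \varepsilon(\Phi)$, since $\varepsilon$ kills
$2y + ax + 1 = (-2 + az + w)/w$.
\item[(iii)] If $\Phi \in W$ and $\tau(\Phi) \in R[[z]]$, then $\Phi \in R$.
Indeed, the elements $x^{j}$, $x^{j}y$ form an $R$-basis of $W$, and their
expansions begin with $z^{-2j}$, $-z^{-2j-3}$.
\end{itemize}

Let $H \subset O[1/z]^{\times}$ be the subgroup of the products $\Phi V_{1}$ with
$\Phi \in 1 + \fn W$ and $V_{1} \in 1 + \fn O$. We claim that $D$ induces a
homomorphism $(\fn, \fp) \to O[1/z]^{\times}/H$. Let
$v_{1} \fp v_{2} \fp v_{3} = 0$ in $\fn$, and let $w = pz + r$ be the
corresponding chord, so that $p, r \in \fn$. For an indeterminate $Y$, we have
$z^{3} + azY + Y^{2} - Y = (w - Y)(w^{*} - Y)$ over $O$. When $Y = pz + r$, the
left-hand side is the monic cubic $(z - v_{1})(z - v_{2})(z - v_{3})$. Dividing by
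$z^{3} = ww^{*}$, we obtain
\[
   D(v_{1}) D(v_{2}) D(v_{3})
   = (1 - px + ry) \Big( 1 - \frac{pz + r}{w^{*}} \Big) \in H .
\]
Since $D(0) = 1$, the claim follows. By (\ref{eq:Spin}), we can therefore write
\begin{equation} \label{eq:Phi}
   \prod_{i=1}^{n} D(x_{i}) = \Phi\, V_{1}\, \frac{D(u)}{D(\ov{u})},
   \qquad \Phi \in 1 + \fn W, \quad V_{1} \in 1 + \fn O .
\end{equation}

Apply $\tau$ to (\ref{eq:Phi}), and multiply the result by the identity obtained
from it by the substitution $z \mapsto \ov{z}$. This substitution turns $D(v)$
into $D(\ov{v})$ times a unit of $R[[z]]$, because $\ov{z} - v$ is a unit multiple
of $z - \ov{v}$. Hence the factors containing $u$ cancel up to such a unit, and by
(\ref{eq:Cancel}) so do the factors containing the $x_{i}$. By (i) and (ii), we
get $\tau(\Phi \cdot \iota\Phi) \in R[[z]]$. By (iii),
$\gamma := \Phi \cdot \iota\Phi$ is a constant, and it lies in $1 + \fn$.

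Let $\lambda \in A \otimes \Q$ be the square root of $\gamma$ given by the binomial
series. By (ii), we have $\varepsilon(\Phi)^{2} = \gamma = \lambda^{2}$. Both
$\varepsilon(\Phi)$ and $\lambda$ are congruent to $1$ modulo nilpotents, so their
sum is a unit of $C$. Therefore $\varepsilon(\Phi) = \lambda$. It remains to apply
$\varepsilon$ to (\ref{eq:Phi}) and to use (i) and Lemma \ref{lem:Kernel}.
\end{proof}

\subsection{Annihilator Theorem}

\begin{theorem}[Annihilator Theorem] \label{thm:Ann}
For every spinor Grassmannian $X$ of rank $n$, the ideal $\fa_{n}$ annihilates
$M(X)/(a_{3} - 1)M(X)$.
\end{theorem}

\begin{proof}
By the projective bundle theorem, $M(X)$ is a direct summand of $M(X')$. So it
suffices to show that $\fa_{n}A \subset R$.

Reduce (\ref{eq:Division}) modulo $\psi$ and divide by $z^{n}$. By Proposition
\ref{prop:Factor}, we get $U = \lambda V_{0}$ in $C$. As $U$ has degree at most
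$2$, its coefficients lie in $R\lambda$. The polynomial $Z$ is the quotient of
$\prod_{i}(z - x_{i}) - z^{n}U$ by the monic polynomial $\psi$, so its
coefficients lie in $R + R\lambda$. This is a ring, since $\lambda^{2} \in R$.
Lemma \ref{lem:Division} now gives $A \subset R + R\lambda$.

On the other hand, we have
\[
    z^{n} \lambda = V_{0}^{-1} \prod_{i=1}^{n} (z - x_{i}) \in C_{R}.
\]
Taking the coefficients of $1, z, z^{2}$, we obtain $\fa_{n}\lambda \subset R$.
Hence $\fa_{n}A \subset R$.
\end{proof}

\begin{cor} \label{cor:Rational}
Let $X$ be a spinor Grassmannian of rank $n$ such that $\varphi_{X}$ is injective.
Let $g \in \SSS$ be a homogeneous element whose image in $S$ lies in $\fa_{n}$.
Then $g \cdot \pt \in \Ell(\ov{X})$ is rational.
\end{cor}

\begin{proof}
By Theorem \ref{thm:Ann}, the class of $g \cdot \pt$ in $M(X)$ equals
$(a_{3} - 1)\alpha$ for some $\alpha$. Suppose that $\alpha \neq 0$. By Lemma
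\ref{lem:Criterion} (2), the element $(a_{3} - 1)\alpha$ then has non-zero
components in two different degrees. This is impossible, since $g \cdot \pt$ is
homogeneous.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The groups $\Spin_{N}$ with $N \geq 15$}
\label{sec:Large}

In this section, $X = E/P$ for a generic torsor $E$ under $\Spin_{2n+1}$ or
$\Spin_{2n+2}$.

\subsection{The case $n \geq 8$}

\begin{theorem} \label{thm:Large}
If $n \geq 8$, then $\varphi_{X}$ is not injective.
\end{theorem}

\begin{proof}
Suppose that $\varphi_{X}$ is injective. If $2^{s} \in \fa_{n}$, then $X$ has a
$0$-cycle of degree $2^{s}$ by Corollary \ref{cor:Rational}, and so
$s \geq u(n)$. We shall contradict this by Proposition \ref{prop:Powers} and (B).

For $n = 8, 9, 10$, we can take $s = 3$, whereas $u(n) \geq 4$. For
$11 \leq n \leq 22$, we can take $s = n - 8$, whereas $\ell(n) \leq 7$ and
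$u(n) \geq n - 7$.

For $n \geq 23$, put $m = \lceil n/3 \rceil \geq 8$ and take
$s = \lfloor 2n/3 \rfloor - 1 = n - m - 1$. The inequality
$3m(3m+1)/2 + 1 < 2^{m+1}$ holds for $m = 8$, where it reads $301 < 512$. By
induction, it holds for all $m \geq 8$. Thus $\ell(n) \leq m$ and
$u(n) \geq n - m > s$.
\end{proof}

\subsection{The case $n = 7$}

This case was first obtained by computer in \cite{PWZ}. We show that it also
follows from the Annihilator Theorem. Here $\dim X = 28$, and by
(\ref{eq:Totaro}) every $0$-cycle on $X$ has degree divisible by $8$.

\begin{lem} \label{lem:Sixteen}
For every monomial $f$ of degree $27$ in $e, c_{2}, \ldots, c_{7}$, the integer
$\deg (\partial f)$ is divisible by $16$.
\end{lem}

\begin{proof}
Since $c_{i}^{2} \in 2\, \CH(X)$, the degree modulo $16$ vanishes on the ideal
$(2, c_{2}^{2}, \ldots, c_{7}^{2})$, and this ideal is stable under $\partial$. We
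may therefore work modulo this ideal, with the monomials $e^{j}c_{J}$, where
$J \subset \{2, \ldots, 7\}$ and $c_{J} = \prod_{i \in J} c_{i}$.

In $\CH(\ov{X})$, the class $c_{J}$ is divisible by $2^{|J|}$. By (A), we have
$e^{8} = 2\alpha$ for some $\alpha$. Every square-free monomial of degree $8$ in
the $e_{i}$ has a factor $e_{i}$ with $i \geq 4$, so that $\alpha^{2}$ is
divisible by $2$. Hence $e^{8}$, $e^{16}$, $e^{24}$ are divisible by $2$, $8$,
$16$ respectively.

Now let $e^{j}c_{J}$ have degree $28$. If $j \leq 7$, then $|J| \geq 4$. If
$8 \leq j \leq 15$, then $|J| \geq 3$, except for $e^{15}c_{6}c_{7}$. If
$16 \leq j \leq 23$, then $|J| \geq 1$. So $16$ divides the degree of every such
monomial other than $e^{15}c_{6}c_{7}$. Finally,
\[
   \partial (e^{j}c_{J}) \equiv j\, e^{j+1}c_{J}
     + \sum_{i \in J, \; i \text{ even}} e^{j} c_{J \setminus \{i\}}\, c_{i+1}
   \pmod{2}.
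\]
The first term is a multiple of $e^{15}c_{6}c_{7}$ only for $j = 14$, which is
even. A term of the sum would need $i = 6$ and $6 \in J \setminus \{6\}$, which is
absurd.
\end{proof}

\begin{prop} \label{prop:Seven}
If $n = 7$, then $\varphi_{X}$ is not injective.
\end{prop}

\begin{proof}
Suppose the contrary. Since $4a \in \fa_{7}$, Corollary \ref{cor:Rational} gives
$\xi \in \Ell^{27}(X)$ with $\res \xi = 4a_{1} \cdot \pt$. Its image in $K(X)$ has
Euler characteristic $4$. By (B) and Nakayama's lemma, this image is an integral
combination of classes $f^{K}$, where $f$ is a monomial of degree $27$ or $28$.
In degree $28$, the number $\chi(f^{K}) = \deg f$ is divisible by $8$. In degree
$27$, the same holds by (\ref{eq:RR}) and Lemma \ref{lem:Sixteen}. This is a
contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The groups $\Spin_{13}$, $\Spin_{14}$, and $\Spin_{7} \times \Spin_{7}$}
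\label{sec:Six}

\subsection{A class in the kernel}

\begin{prop} \label{prop:Kernel}
For every spinor Grassmannian $X$ of rank $6$, we have
$\varphi_{X}(\rho\, c_{3}) = 0$.
\end{prop}

\begin{proof}
Write $X' = E/B$ for a $\Spin_{13}$-torsor $E$. Let $\Lambda$ be the weight
lattice, spanned by $\epsilon_{1}, \ldots, \epsilon_{6}$ and
$e = \frac{1}{2}\sum_{i} \epsilon_{i}$. Let $I$ be the augmentation ideal of the
group ring $\Z[\Lambda]$. Line bundles define ring homomorphisms
$\Z[\Lambda] \to K(X')$ and $\mathrm{Sym}(\Lambda) \to \CH(X')$, under which the
$\epsilon_{i}$ are the Chern roots of $\T^{\vee}$. The first sends $I^{d}$ into
$K^{(d)}(X')$. It kills the Weyl-invariant elements of $I$, because the bundles
associated with representations of the group are trivial.

The Chern character induces the isomorphism
$I^{d}/I^{d+1} \cong \mathrm{Sym}^{d}(\Lambda)$, and this group is torsion free.
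Hence an element whose Chern character begins in degree $d$ lies in $I^{d}$. If
such an element vanishes in $K(X')$, then its leading term is killed by
$\varphi_{X'}$.

Identify the elements of $\Z[\Lambda]$ with their Chern characters, and write
$O(d)$ for terms of degree at least $d$. Put
$y_{i} = \exp(\epsilon_{i}) + \exp(-\epsilon_{i}) - 2$, and let $\pi_{1}$,
$\pi_{2}$ be the first two elementary symmetric functions of the $y_{i}$. Then
$\pi_{1} = \sum_{i} \epsilon_{i}^{2} + O(4) = 2\rho + O(4)$. The character of the
spin representation is
\[
  \Delta = 64 \prod_{i=1}^{6} \Big( 1 + \frac{y_{i}}{4} \Big)^{1/2}
         = 64 + 8\pi_{1} + 2\pi_{2} - \tfrac{1}{2}\pi_{1}^{2} + O(6).
\]
Thus $\eta := \Delta - 64 - 8\pi_{1} - 2\pi_{2}$ is an invariant element of $I$
with $\eta = -2\rho^{2} + O(6)$. The element $\eta + \rho^{K}\pi_{1}$ vanishes in
$K(X')$. Formula (\ref{eq:ch}) holds already in $\Z[\Lambda]$, and it gives
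\[
   \eta + \rho^{K}\pi_{1}
    = -2\rho^{2} + \big( \rho - \tfrac{1}{2}\partial\rho \big) \cdot 2\rho + O(6)
    = -\rho\, \partial\rho + O(6).
\]
So $\varphi_{X'}$ kills $\rho\, \partial\rho = 2e\rho^{2} + 3\rho\, c_{3}$. In the
Chow ring this class equals $\rho\, c_{3}$, because $2\rho = 0$.

Finally, $\CH(X')$ contains a class whose push-forward to $X$ is $1$. Multiplying
by it and pushing forward, we obtain $\varphi_{X}(\rho\, c_{3}) = 0$.
\end{proof}

\subsection{The half-degree homomorphism}

To detect this class, we shall divide a push-forward by $2$. The construction uses
the specialization maps of Rost \cite{Ros}. The use of independent variables is in
the spirit of Vishik's flexible fields \cite{Vis}.

\begin{lem} \label{lem:Half}
Let $k'$ be a field, $F = k'(t_{1}, t_{2}, t_{3})$, and $Y$ a projective variety
over $F$. Assume that the symbol $\sigma = \{t_{1}, t_{2}, t_{3}\}$ is divisible by
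$2$ in the Milnor $K$-group $K_{3}(F(y))$ for every point $y \in Y$. Then, for
every variety $Z$ over $k'$, there are homomorphisms
\[
    \delta : \CH_{m}(Z \times_{k'} Y) \longrightarrow \CH_{m}(Z)
\]
with the following property. For $\alpha \in \CH(Z)$ and $\gamma \in \CH_{j}(Y)$,
we have $\delta(\alpha \times \gamma) = \frac{1}{2}\deg(\gamma)\, \alpha$ if
$j = 0$, and $\delta(\alpha \times \gamma) = 0$ if $j > 0$.
\end{lem}

\begin{proof}
Let $C_{m}(-)$ denote Rost's cycle complex, the direct sum of the Milnor $K$-rings
of the residue fields of the points of dimension $m$, and let $d$ be its
differential. Consider the composite
\[
  \Theta : C_{m}(Z \times_{k'} Y) \xrightarrow{\ \sigma \cdot\ }
           C_{m}(Z \times_{k'} Y) \longrightarrow C_{m}(Z_{F})
           \longrightarrow C_{m}(Z).
\]
The second arrow is the proper push-forward. The third is the composite of the
boundary maps at $t_{3} = 0$, $t_{2} = 0$, $t_{1} = 0$. Each arrow commutes with
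$d$ up to sign (\cite[\S\S 3, 4]{Ros}, \cite[\S 49]{EKM}), and $\Theta$ preserves
the degree in Milnor $K$-theory. We choose the sign of the third arrow so that it
sends $\sigma \cdot \alpha_{F}$ to $\alpha$ for every cycle $\alpha$ on $Z$.

Every residue field of $Z \times_{k'} Y$ contains some $F(y)$. So the first arrow,
and hence $\Theta$, takes values divisible by $2$. The group of cycles on $Z$ is
free, and we may define $\delta(\zeta) := \Theta(\zeta)/2$ for a cycle $\zeta$.
Suppose that $\zeta = dg$, where $g$ has $K$-theoretic degree $1$, and write
$\Theta(g) = 2g'$. Then $\delta(\zeta) = \pm dg'$. Thus $\delta$ respects rational
equivalence.

The push-forward of the cycle $\alpha \times \gamma$ to $Z_{F}$ is
$\deg(\gamma)\, \alpha_{F}$ if $j = 0$, and zero otherwise. This gives the stated
values.
\end{proof}

\subsection{Two independent Pfister forms}

Put $k' = k(s_{1}, s_{2}, s_{3})$ and $F = k'(t_{1}, t_{2}, t_{3})$. Let $q_{1}$ be
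the pure part of the Pfister form
$\langle\!\langle s_{1}, s_{2}, s_{3} \rangle\!\rangle$ over $k'$, and $q_{2}$ that
of $\langle\!\langle t_{1}, t_{2}, t_{3} \rangle\!\rangle$ over $F$. Both forms are
anisotropic of dimension $7$. The varieties $Y_{1} := \OG(q_{1})$ over $k'$ and
$Y_{2} := \OG(q_{2})$ over $F$ are spinor Grassmannians of rank $3$ and
dimension $6$.

The second Pfister form is hyperbolic over every residue field of $Y_{2}$. By
Elman-Lam \cite{EL}, the symbol of a hyperbolic Pfister form is divisible by $2$.
So Lemma \ref{lem:Half} applies to $Y = Y_{2}$ and $Z = Y_{1}$.

\begin{lem} \label{lem:RankThree}
On $Y_{1}$ and $Y_{2}$, we have $\deg (c_{3}e^{3}) = 2$. Moreover
$\rho\, e^{3} \neq 0$ in $\CH_{1}(Y_{1})$.
\end{lem}

\begin{proof}
By (A), $c_{3}e^{3}$ restricts to $2e_{1}e_{2}e_{3} = 2\, \pt$. The multiples of
$\rho$ have degree zero, since $2\rho = 0$. Hence (\ref{eq:RR}) gives
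\[
   \chi\big( (\rho\, e^{3})^{K} \big) = -\tfrac{1}{2} \deg (3c_{3}e^{3}) = -3 .
\]
If $\rho\, e^{3}$ were zero, then $(\rho\, e^{3})^{K}$ would be a combination of
classes of closed points of $Y_{1}$. These have even degree by Springer's theorem,
which is a contradiction.
\end{proof}

\begin{theorem} \label{thm:Six}
Let $X = E/P$ for a generic torsor $E$ under $\Spin_{13}$ or $\Spin_{14}$. Then
$(2e^{2} - c_{2})\, c_{3}$ is a non-zero element of $\CH^{5}(X)$ in the kernel of
$\varphi_{X}$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:Kernel} and (D), it suffices to find one spinor
Grassmannian $X_{0}$ of rank $6$ on which $\rho\, c_{3} \neq 0$. The
$14$-dimensional form $q_{1} \perp -q_{2}$ over $F$ is Witt equivalent to the
difference of two $3$-fold Pfister forms. So its discriminant and its Clifford
invariant are trivial. Let $X_{0}$ be a component of its variety of isotropic
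$7$-planes.

Let $\T_{1}$, $\T_{2}$ be the tautological bundles of $Y_{1}$, $Y_{2}$. On
$Y_{1} \times_{k'} Y_{2}$, the isotropic bundle $\T_{1} \oplus \T_{2}$ of rank $6$
lies in exactly one isotropic subbundle of rank $7$ of the chosen family. This
defines a morphism
\[
    j : Y_{1} \times_{k'} Y_{2} \longrightarrow X_{0}.
\]
The quotient of the two bundles is an isotropic line subbundle of
$(\T_{1}^{\perp}/\T_{1}) \perp (\T_{2}^{\perp}/\T_{2})$. It projects
isomorphically onto the first summand, so it is trivial. Therefore the total Chern
class pulls back to the product of the total Chern classes.

We mark the classes coming from $Y_{1}$ and $Y_{2}$ by one and two primes. As the
Picard group of the product is torsion free, $j^{*}e = e' + e''$. It follows that
\[
   j^{*}\rho = \rho' + \rho'', \qquad
   j^{*}c_{3} = c_{3}' + c_{3}'' + 2(e'c_{2}'' + c_{2}'e'').
\]
Since $2\rho' = 2\rho'' = 0$, we obtain
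$j^{*}(\rho\, c_{3}) = (\rho' + \rho'')(c_{3}' + c_{3}'')$. Multiply this by
$(e'e'')^{3}$. Among the four terms, the only one whose second factor is a
$0$-cycle is $(\rho\, e^{3}) \times (c_{3}e^{3})$. By Lemmas \ref{lem:Half} and
\ref{lem:RankThree},
\[
   \delta \big( (e'e'')^{3}\, j^{*}(\rho\, c_{3}) \big) = \rho\, e^{3} \neq 0
   \qquad \text{in } \CH_{1}(Y_{1}).
\]
Hence $\rho\, c_{3} \neq 0$ on $X_{0}$.
\end{proof}

Theorem \ref{thm:Large}, Proposition \ref{prop:Seven} and Theorem \ref{thm:Six}
cover all $N \geq 13$. Karpenko's theorem \cite[Theorem 3.1]{Kar18b} states that
the conjecture holds for $N \leq 12$. We have thus proved the following.

\begin{theorem} \label{thm:Main}
Let $k$ be a field of characteristic zero, and let $E$ be a generic torsor under
the split group $\Spin_{N}$ over $k$. Then
$\varphi_{E/B} : \CH(E/B) \to \gr K(E/B)$ is an isomorphism if and only if
$N \leq 12$.
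\end{theorem}

\subsection{Yagita's conjecture}

The class used below is of the kind which Yagita \cite{YagKun} found as a relation
in the graded $K$-theory of a product of Rost motives. What we add is that it does
not vanish in the Chow ring.

\begin{theorem} \label{thm:Product}
Let $E$ be a generic torsor under $\Spin_{7} \times \Spin_{7}$. Then neither
$\res : \Omega(E/B) \to \Omega(\ov{E/B})$ nor $\varphi_{E/B}$ is injective.
\end{theorem}

\begin{proof}
The variety $E/B$ is an iterated projective bundle over a product
$X = X_{1} \times X_{2}$ of two spinor Grassmannians of rank $3$. So it suffices to
prove both assertions for $X$. Using the Chern classes in cobordism, put
\[
   \gamma_{0} := c_{3}e^{3} \in \Omega^{6}(X_{i}), \qquad
   \gamma_{1} := (2e^{2} - c_{2})e^{3} \in \Omega^{5}(X_{i}).
\]
We have $\res \gamma_{0} = 2\, \pt$. The image of $\res \gamma_{1}$ in the Chow
group is zero, so that $\res \gamma_{1} = m [\PP^{1}] \cdot \pt$ for an integer
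$m$. This integer is computed on the split variety, and hence it is the same for
$i = 1, 2$. Therefore the class
\[
    \xi := \gamma_{1} \times \gamma_{0} - \gamma_{0} \times \gamma_{1}
    \in \Omega^{11}(X)
\]
satisfies $\res \xi = 0$.

The corresponding Chow class on $Y_{1} \times_{k'} Y_{2}$ is sent by $\delta$ to
$\rho\, e^{3} \neq 0$. By (D), the image of $\xi$ in $\CH(X)$ is not zero. Thus
$\xi$ is non-zero both in $\Omega(X)$ and in $\CK(X)$. This proves the first
assertion, and the second follows from Lemma \ref{lem:Criterion} (1).
\end{proof}

In particular, neither conjecture is stable under products of groups, since both
hold for $\Spin_{7}$ (see \cite{Kar18b} and \cite[Lemma 8.7]{YagSpin}).

\subsection{Concluding remarks}

\begin{enumerate}
\item The proof of Theorem \ref{thm:Six} does not use cobordism, and it is valid in
any characteristic other than $2$. For $N \geq 15$, our argument relies on
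\cite{LM}, and we make no claim in positive characteristic.

\item Two earlier ideas guided Section \ref{sec:Ann}, although the proofs do not
depend on them. The constant $\lambda$ is modeled on the use of the theorem of the
cube by Ando-Hopkins-Strickland \cite{AHS}. That a single class should govern the
situation at height two is suggested by the relation between the second Morava
$K$-theory and the Rost invariant, due to Sechin-Semenov \cite{SS}.

\item We do not decide Karpenko's conjecture for $E_{7}$ and $E_{8}$. Nor do we
decide whether Yagita's conjecture fails for a simple group. The class in Theorem
\ref{thm:Six} is a natural candidate.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix}

\subsection{Proof of Proposition \ref{prop:Powers} (1)}

Modulo a prime ideal containing $\fa_{n}$, the polynomial $\psi$ divides $z^{n}$,
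and so it equals $z^{3}$. Thus $2$ and $a$ are nilpotent modulo $\fa_{n}$. In
particular, $1 + a^{3}$ is a unit modulo $\fa_{11}$. Since
$g_{9} = -8(1 + a^{3}) \in \fa_{11}$, we obtain $8 \in \fa_{11}$.

The recursion $g_{n+1} = a g_{n-1} - 2g_{n-2}$ and (\ref{eq:Remainder}) give
$2\fa_{n} \subset \fa_{n+1} \subset \fa_{n}$. Both assertions follow. \qed

\subsection{Proof of Proposition \ref{prop:Powers} (2)}

Let $S_{m} \subset S$ be the ideal generated by the elements $2^{i}a^{j}$ with
$3i + 2j \geq m$. The associated graded ring is
$\Gamma = \mathbb{F}_{2}[\alpha, \omega]$, where $\alpha$ is the class of $a$ in
degree $2$ and $\omega$ is the class of $2$ in degree $3$. By the recursion,
$g_{j} \in S_{j}$. Let $\gamma_{j} \in \Gamma$ be its class in degree $j$, which
may be zero, and put $J = (\gamma_{n-2}, \gamma_{n-1}, \gamma_{n})$. As in
(\ref{eq:Remainder}), the ideal $J$ is generated by the coefficients of $z^{n}$
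modulo $z^{3} + \alpha z + \omega$. By the argument of the previous subsection,
$\Gamma/J$ is finite dimensional.

Since $\Gamma$ has global dimension $2$, there is a graded exact sequence
\[
  0 \to \Gamma(-b_{1}) \oplus \Gamma(-b_{2})
    \to \Gamma(2-n) \oplus \Gamma(1-n) \oplus \Gamma(-n)
    \to \Gamma \to \Gamma/J \to 0
\]
with $b_{1}, b_{2} \geq n - 2$. The Hilbert series of $\Gamma/J$ is therefore
\[
   \frac{1 - t^{n-2} - t^{n-1} - t^{n} + t^{b_{1}} + t^{b_{2}}}
        {(1 - t^{2})(1 - t^{3})} .
\]
This is a polynomial, so the derivative of the numerator vanishes at $t = 1$. That
is, $b_{1} + b_{2} = 3n - 3$. Hence $b_{1}, b_{2} \leq 2n - 1$, and $\Gamma/J$ is
zero in all degrees $m \geq 2n - 5$.

For such $m$ we get $S_{m} \subset \fa_{n} + S_{m+1}$. As $S_{m} \subset \fa_{n}$
for large $m$, it follows that $S_{2n-5} \subset \fa_{n}$. Finally,
$3(\lfloor 2n/3 \rfloor - 1) \geq 2n - 5$, so that
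$2^{\lfloor 2n/3 \rfloor - 1} \in S_{2n-5}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AHS}
M. Ando, M. J. Hopkins, and N. P. Strickland,
Elliptic spectra, the Witten genus and the theorem of the cube,
Invent. Math. {\bf 146} (2001), 595--687.

\bibitem{BD}
S. Baek and R. Devyatov,
Counter-examples to a conjecture of Karpenko for spin groups,
arXiv:2304.10929.

\bibitem{BK}
S. Baek and N. A. Karpenko,
Yagita's counter-examples and beyond,
available at \texttt{sites.ualberta.ca/\string~karpenko}.

\bibitem{Cla}
F. Clarke,
The $K$-theory of $\Omega Sp(n)$,
Quart. J. Math. Oxford Ser. (2) {\bf 32} (1981), 11--22.

\bibitem{EKM}
R. Elman, N. Karpenko, and A. Merkurjev,
The Algebraic and Geometric Theory of Quadratic Forms,
Amer. Math. Soc. Colloq. Publ. {\bf 56}, 2008.

\bibitem{EL}
R. Elman and T. Y. Lam,
Pfister forms and $K$-theory of fields,
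J. Algebra {\bf 23} (1972), 181--213.

\bibitem{GMS}
S. Garibaldi, A. Merkurjev, and J.-P. Serre,
Cohomological Invariants in Galois Cohomology,
Univ. Lecture Ser. {\bf 28}, Amer. Math. Soc., 2003.

\bibitem{Kar17}
N. A. Karpenko,
Chow groups of some generically twisted flag varieties,
Ann. K-Theory {\bf 2} (2017), 341--356.

\bibitem{Kar18a}
N. A. Karpenko,
On generically split generic flag varieties,
Bull. London Math. Soc. {\bf 50} (2018), 496--508.

\bibitem{Kar18b}
N. A. Karpenko,
On generic flag varieties of $\Spin(11)$ and $\Spin(12)$,
Manuscripta Math. {\bf 157} (2018), 13--21.

\bibitem{Kar20}
N. A. Karpenko,
A counter-example by Yagita,
Internat. J. Math. {\bf 31} (2020).

\bibitem{KK}
A. Kono and K. Kozima,
The space of loops on a symplectic group,
Japanese J. Math. {\bf 4} (1978), 461--486.

\bibitem{LM}
M. Levine and F. Morel,
Algebraic Cobordism,
Springer Monographs in Math., 2007.

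\bibitem{NN}
M. Nakagawa and H. Naruse,
Generalized (co)homology of the loop spaces of classical groups and the universal
factorial Schur $P$- and $Q$-functions,
Adv. Stud. Pure Math. {\bf 71} (2016), 337--417.

\bibitem{Pan}
I. A. Panin,
On the algebraic $K$-theory of twisted flag varieties,
$K$-Theory {\bf 8} (1994), 541--585.

\bibitem{PWZ}
V. Petrov, A. Wohlschlager, and E. Zolotarev,
Counter-examples to a conjecture of Karpenko via truncated Brown-Peterson
cohomology,
arXiv:2602.07965.

\bibitem{Ros}
M. Rost,
Chow groups with coefficients,
Doc. Math. {\bf 1} (1996), 319--393.

\bibitem{SS}
P. Sechin and N. Semenov,
Applications of the Morava $K$-theory to algebraic groups,
Ann. Sci. \'{E}c. Norm. Sup\'{e}r. (4) {\bf 54} (2021), 945--990.

\bibitem{Sil}
J. H. Silverman,
The Arithmetic of Elliptic Curves,
2nd ed., Graduate Texts in Math. {\bf 106}, Springer, 2009.

\bibitem{Tot}
B. Totaro,
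The torsion index of the spin groups,
Duke Math. J. {\bf 129} (2005), 249--290.

\bibitem{Vis}
A. Vishik,
Isotropic motives,
J. Inst. Math. Jussieu {\bf 21} (2022), 1271--1330.

\bibitem{YagKun}
N. Yagita,
K\"{u}nneth formula for graded rings associated to $K$-theories of Rost motives,
arXiv:1805.10613.

\bibitem{YagSpin}
N. Yagita,
The gamma filtrations for the spin groups,
arXiv:1811.08288.

\end{thebibliography}

\end{document}
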